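\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\hX}{\widehat{X}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\co}{\mathrm{co}}
\newcommand{\CY}{\mathrm{CY}}
\newcommand{\FS}{\mathrm{FS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{A short proof of Gromov--Hausdorff continuity\\
for non-K\"ahler conifold transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

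\begin{document}
\maketitle

\begin{abstract}
Friedman, Picard and Suan proved that balanced and Hermitian--Yang--Mills
metrics make a Calabi--Yau conifold transition continuous in the
Gromov--Hausdorff topology. We give a short proof of their theorem. The proof
also constructs the metrics, so it does not depend on the gluing theorems of
Fu--Li--Yau and Collins--Picard--Yau.
\end{abstract}

\section{Introduction}

A conifold transition
\[
\hX\to X_0\rightsquigarrow X_t
\]
starts from a K\"ahler Calabi--Yau threefold $\hX$, contracts some rational
curves to ordinary double points, and then smooths these points. Such
transitions are expected to connect Calabi--Yau threefolds of different
topological types \cite{Reid}, and one would like to see them as continuous
paths of metric spaces.

In the projective case this was achieved with Ricci-flat metrics by Ruan--Zhang
\cite{RuZ}, Rong--Zhang \cite{RoZ} and Song \cite{Song}; see \cite{GM} for a
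recent extension to resolutions in Fujiki's class. In general $X_t$ has no
K\"ahler metric \cite{Fri}. One then uses a pair $(g,H)$ of Hermitian metrics on
the holomorphic tangent bundle satisfying
\begin{equation}\label{pair}
d\omega^2=0,\qquad F_H\wedge\omega^2=0,
\end{equation}
where $\omega$ is the $(1,1)$-form of $g$ and $F_H$ is the Chern curvature of
$H$. Thus $g$ is balanced and $H$ is Hermitian--Yang--Mills. Fu--Li--Yau
\cite{FLY} solved the first equation on $X_t$ by estimating a fourth order
operator along the degeneration. Collins--Picard--Yau \cite{CPY} solved the
second by finding the asymptotics of a solution on $X_0$, gluing, and
perturbing. B.~Friedman, Picard and Suan took these two constructions as input
and proved the following.

\begin{thm}[{\cite[Main theorem]{FPS}}]\label{main}
Let $\hX\to X_0\rightsquigarrow X_t$ be a conifold transition of a compact
K\"ahler Calabi--Yau threefold with finite fundamental group. Then \eqref{pair}
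has smooth solutions $(\widehat g_a,\widehat H_a)$ on $\hX$ for $0<a<1$, and
$(g_t,H_t)$ on $X_t$ for $0<|t|<\epsilon$, whose associated metric spaces depend
continuously on $a$ and $t$ in the Gromov--Hausdorff topology. In this topology,
as $a,t\to0$,
\[
(\hX,\widehat g_a)\to(X_0,d_{g_0})\leftarrow(X_t,g_t),\qquad
(\hX,\widehat H_a)\to(X_0,d_{H_0})\leftarrow(X_t,H_t).
\]
Here $d_{g_0}$ and $d_{H_0}$ are the length distances of a limiting solution
$(g_0,H_0)$ of \eqref{pair} on $(X_0)_{\rm reg}$.
\end{thm}

We prove Theorem \ref{main} directly from classical results. The balanced
metrics come from one $\db$-equation on the total space of the smoothing
(Section \ref{sec-bal}). That space is a fixed smooth manifold, so no estimate
along the degeneration is needed, and continuity in $t$ is part of the
construction. The metrics $H$ are handled by one integral inequality which
requires no a priori bound (Section \ref{sec-hym}). Applied to the Ricci-flat
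metric of $\hX$, it gives stability and uniform bounds on both sides of the
transition. Applied to the solution at a given parameter, it gives continuity
there, whether the fibre is smooth or singular. Distances are then compared by
flattening a distance function near the nodes (Section \ref{sec-gh}). Besides
the two gluing theorems, these arguments replace the Kodaira--Spencer analysis,
the separate uniqueness arguments and the curve reduction of \cite{FPS}.

Several ideas are borrowed. The shape of the ansatz \eqref{ansatz} is that of
\cite{FLY}, and the vanishing of $H^{1,3}$ is used on individual fibres in
\cite{FLY,FY}. Truncating a logarithmic pole is a standard device of
pluripotential theory; see for example \cite{DP}. Inequality \eqref{bochner} is
the Bochner formula behind the Chern--Weil formula for subsheaves and the
estimate for $\Delta\log\tr$ in \cite{UY,Sim}. Obtaining $H_0$ as a limit from
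the resolution follows \cite{CPY}, and identifying limits by Hartogs' theorem
follows \cite{CPY,FPS}. The reduction of Gromov--Hausdorff convergence to a
local diameter bound is the strategy of \cite{SW,FPS}.

\begin{rmk}
Theorem \ref{main} is an existence statement, and our metrics are not identical
to those used in \cite{FPS}. For instance, our $g_t$ is exactly K\"ahler
Ricci-flat near the vanishing cycles. We neither use nor recover the finer
asymptotics of $H_t$ proved in \cite{CPY}.
\end{rmk}

\section{Preliminaries}

\subsection{The Gromov--Hausdorff Topology}

We need only one criterion \cite[\S7.3]{BBI}. If two metric spaces have
$\varepsilon$-dense subsets related by a bijection which changes distances by at
most $\varepsilon$, then their Gromov--Hausdorff distance $d_{\rm GH}$ is at
most $3\varepsilon$.

\subsection{Conifold Transitions}

Let $\hX$ be a compact K\"ahler threefold with finite fundamental group and a
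nowhere vanishing holomorphic $3$-form $\Omega$. As in \cite{FPS}, a conifold
transition consists of two maps. The first, $\pi\colon\hX\to X_0$, contracts
$k\ge1$ disjoint rational curves with normal bundle $\cO(-1)^{\oplus2}$ to
ordinary double points, called nodes. The second, $\mu\colon\cX\to\D$, is a
proper flat map from a smooth fourfold to a disc, with central fibre $X_0$ and
smooth fibres $X_t$ for $t\ne0$. We write $E$ for the union of the curves and
$X_0^\circ=(X_0)_{\rm reg}=\hX\setminus E$. We shrink $\D$ whenever convenient.

Near each node $\cX$ has coordinates $z\in\C^4$ with $\mu=\sum z_j^2$. They
identify $X_t$ locally with $V_t=\{\sum z_j^2=t\}$, and $\hX$ with the small
resolution $\hV=\cO_{\mathbb P^1}(-1)^{\oplus2}$ of $V_0$. Put
$r=\|z\|^{2/3}$. After rescaling $t$, the charts contain disjoint copies of
$\{r\le2\}$. We set $r=2$ outside these, and also pull $r$ back to $\hX$.

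Fix a Ricci-flat K\"ahler metric $g_\CY$ on $\hX$ \cite{Yau}. Holomorphic
tensors are parallel for $g_\CY$, and its restricted holonomy is $SU(3)$ because
$\pi_1(\hX)$ is finite \cite{Bea}. Also $H^1(\hX,\cO)=0$. Since $E$ has
codimension two, Hartogs' theorem gives
\begin{equation}\label{simple}
H^0(X_0^\circ,T^{1,0})=0,\qquad H^0(X_0^\circ,\operatorname{End}T^{1,0})=\C\, I .
\end{equation}

\begin{lem}\label{vanish}
If $\D$ is small enough, then $H^{1,3}_{\db}(\cX)=0$, and there are nowhere
vanishing holomorphic $3$-forms $\Omega_t$ on the fibres, varying
holomorphically away from the nodes, with $\Omega_0=\Omega$.
\end{lem}

\begin{proof}
Suppose that a vector bundle $\cF$ on $\cX$ has $H^m(\hX,\pi^*\cF)=0$. Nodes are
rational singularities, so $H^m(X_0,\cF|_{X_0})=0$. The exact sequence
\begin{equation}\label{ses}
0\to\cF\xrightarrow{\ \mu\ }\cF\to\cF|_{X_0}\to0
\end{equation}
shows that multiplication by $t$ is onto on the stalk $(R^m\mu_*\cF)_0$. Proper
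direct images of coherent sheaves are coherent \cite{GR}, so $R^m\mu_*\cF=0$
near $0$ by Nakayama's lemma. Discs are Stein, hence $H^m(\cX,\cF)=0$ for all
small $\D$.

Take $\cF=\Omega^1_\cX$ and $m=3$. By Serre duality we must show that every
holomorphic section $\xi$ of $\pi^*T^{1,0}\cX$ is zero. The holomorphic function
$d\mu(\xi)$ on $\hX$ is constant, and it vanishes on $E$ because $d\mu=0$ at the
nodes. So $\xi$ is tangent to $X_0^\circ$, and $\xi=0$ by \eqref{simple}.

Next take $\cF=\Omega^4_\cX$ and $m=1$. The section $d\mu\wedge\Omega$
trivializes $\cF$ on $X_0^\circ$, and hence on the normal space $X_0$. As
$H^1(\hX,\cO)=0$, we get $H^1(\cX,\cF)=0$. By \eqref{ses} the section extends to
$\cX$, and it has no zeros if $\D$ is small. Along $X_t$ write it as
$d\mu\wedge\Omega_t$.
\end{proof}

To treat both sides together, let $P$ be the union of $[0,1]\ni a$ and
$\D\ni t$, joined at $0$. For $p=a>0$ put $(X_p,\Omega_p)=(\hX,\Omega)$, and for
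$p\neq0$ put $X_p^\circ=X_p$.

Given $q\in P$, we embed compact subsets of $X_q^\circ$ in the nearby $X_p$ by
maps $\Phi_p$. On the resolution $\Phi_p$ is the identity. On the smoothing it
is transport along the segment from $q$ to $p$, for an Ehresmann connection away
from the nodes. The function $r$ has no critical points on
$V_t\cap\{r^3>|t|\}$, so for $q=0$ we can choose the transport to preserve $r$
where $|t|^{1/3}<r\le1$. Then for each $\delta\in(0,1]$ and all small $p$, the
map $\Phi_p$ identifies the connected regions $\{r\ge\delta\}$ of $X_0$ and
$X_p$. A family of tensors $\tau_p$ on $X_p^\circ$ is \emph{continuous} if
$\Phi_p^*\tau_p\to\tau_q$ in $C^\infty_{\rm loc}(X_q^\circ)$ as $p\to q$, for
every $q$, including $q=0$.

\subsection{Candelas--de la Ossa Metrics on the Local Models}

Let $V_p$ be $\hV$ if $p=a>0$ and $V_t$ if $p=t$. Candelas--de la Ossa
\cite{CO} found the Ricci-flat K\"ahler metrics
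\[
\omega_{\co,p}=\ddb f_p+4a^2\omega_\FS\quad\text{on }V_p .
\]
Here $\omega_\FS$ is pulled back from $\mathbb P^1$, and terms containing $a$
are omitted when $p=t$. In terms of $x=\|z\|^2$, the potentials are
$f_0=\frac32x^{2/3}$ and
\[
f_a=\int_0^x\gamma_a(y)\frac{dy}{y},\qquad
f_t=2^{-1/3}|t|^{2/3}\int_0^{\cosh^{-1}(x/|t|)}(\sinh2y-2y)^{1/3}dy,
\]
where $\gamma_a(y)$ is the positive root of $\gamma^3+6a^2\gamma^2=y^2$. These
formulas show that $f_p$ is a continuous family. Since $\omega_\FS^2=0$,
\begin{equation}\label{Gamma}
\omega_{\co,p}^2=\ddb\Gamma_p,\qquad
\Gamma_p=f_p\,(\ddb f_p+8a^2\omega_\FS).
\end{equation}
The metric $g_{\co,0}$ is a cone, with radius proportional to $r$. Relative to a
smooth metric on $\hV$, its eigenvalues near $E$ have orders $r^2,r^{-1},r^{-1}$.

Put $\ell(a)=a$ and $\ell(t)=|t|^{1/3}$. The dilation $z\mapsto\lambda^{3/2}z$
carries each model to another one, and multiplies $r$, $\ell$ and all lengths by
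$\lambda$. Rotations of $z$ show that the geometry of $V_t$ depends only on
$|t|$.

\begin{lem}\label{diam}
There are $\ell_0,C>0$ such that $\{r\le\delta\}\subset(V_p,g_{\co,p})$ has
intrinsic diameter at most $C\delta$ whenever $\ell(p)\le\ell_0\delta$.
\end{lem}

\begin{proof}
As $p\to0$, the annulus $\{\frac12\le r\le1\}\subset V_p$ converges smoothly to
the connected annulus in the cone. So its diameter is bounded for
$\ell(p)\le\ell_0$, with $\ell_0<\frac12$ small. By dilation,
$\{R/2\le r\le R\}$ has diameter at most $CR$ for $R\ge\ell(p)/\ell_0$. For
$p\neq0$ the core $\{r\le\ell(p)/\ell_0\}$ is a dilate of one of two fixed
compact connected domains, so it has diameter at most $C\ell(p)$. Add these
bounds over the core and the annuli with $R=2^{-n}\delta\geq\ell(p)/\ell_0$. For
$p=0$ the annuli alone give the bound, with or without the vertex.
\end{proof}

\subsection{Notation and Conventions}

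On $X_p^\circ$ with a balanced metric $g_p$, integrals use the volume form of
$g_p$, and $\Lambda$ is contraction with $\omega_p$. The operator
$\Delta=\Lambda\ddb$ is formally self-adjoint, since $d\omega_p^2=0$. For a
bundle metric $K$, the symbol $|\Lambda F_K|$ denotes the operator norm. All
other norms are Hilbert--Schmidt norms.

\section{Balanced Metrics}\label{sec-bal}

\begin{propn}\label{bal}
Let $0<\rho<1$. There are $c>0$, $\delta_0\in(0,\rho)$ and a continuous family
of balanced metrics $g_p$ on $X_p^\circ$, for $p$ near $0$, such that:
\begin{enumerate}
\item[(i)] $g_p=c\,g_{\co,p}$ on $\{r\le\delta_0\}$;
\item[(ii)] $g_0=g_\CY$ on $\{r\ge\rho\}$, and
$\int_{\{r<\rho\}}\omega_0^2\wedge\omega_\CY\le\int_{\{r<\rho\}}\omega_\CY^3$.
\end{enumerate}
\end{propn}

On a threefold, squaring is a pointwise diffeomorphism from positive
$(1,1)$-forms to positive $(2,2)$-forms \cite{Mic}. So it suffices to construct
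closed positive forms $\omega_p^2$. Fix a cutoff $\chi(r)$ which equals $1$ on
$\{r\le\rho/2\}$ and is supported in $\{r<\rho\}$. We will take
\begin{equation}\label{ansatz}
\omega_p^2=\Theta_p+c^2\,\ddb(\chi\Gamma_p),
\end{equation}
where $\Theta_p$ is a continuous family of closed real $(2,2)$-forms vanishing
on $\{r\le\delta_0\}$, with $\delta_0<\rho/2$. Then (i) follows from
\eqref{Gamma}.

\subsection{Metrics on the Small Resolution}

Each component $U$ of $\{r<2\}\subset\hX$ retracts onto $\mathbb P^1$ and has
$H^1(U,\cO)=0$. Hence $\omega_\CY=b\,\omega_\FS+\ddb\phi$ on $U$, for a constant
$b>0$ and a smooth real function $\phi$. Put $u=\phi+\kappa\chi\log r$. Since
$\log r$ is plurisubharmonic, $b\,\omega_\FS+\ddb u>0$ on $U\setminus E$ for
small $\kappa>0$. Choose a smooth convex function $\psi$ on $\mathbb R$ which is
constant near $-\infty$, and is the identity on an open half-line containing
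$u(\{\rho/2\le r\le1\})$. Then $0\le\psi'\le1$, so
\[
\alpha:=b\,\omega_\FS+\ddb\psi(u)\ \ge\
(1-\psi')\,b\,\omega_\FS+\psi'\,(b\,\omega_\FS+\ddb u)\ \ge\ 0 .
\]
We have $\alpha=b\,\omega_\FS$ near $E$, because $u\to-\infty$ there. We also
have $\alpha=\omega_\CY$ on $\{\rho\le r\le1\}$, and we set $\alpha=\omega_\CY$
on $\{r\geq1\}$. Thus $\Theta_0=\alpha^2$ is smooth, closed and semipositive on
$\hX$. It is positive on $\{r\ge\rho/2\}$, and it vanishes on
$\{r\le3\delta_0\}$ for some $\delta_0>0$.

Take $\Theta_a=\Theta_0$. On $\{r\le\rho/2\}$ the form \eqref{ansatz} is at
least $c^2\omega_{\co,a}^2>0$. On $\{r\ge\rho/2\}$ it is positive for all
$a\in[0,1]$ if $c$ is small, by compactness. For $a>0$ the difference
$\omega_a^2-\omega_\CY^2$ is $\ddb$ of a smooth form compactly supported in
$\{r<\rho\}$, so its product with $\omega_\CY$ has integral zero. Letting
$a\to0$ and using Fatou's lemma gives (ii).

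\subsection{Metrics on the Smoothings}

The closed real $4$-form $\Theta_t'=(\Phi_t)_*\Theta_0$ on $X_t$, extended by
zero, is supported in $\{r\ge3\delta_0\}$. We must remove its $(1,3)$-part
$\eta_t$ and the conjugate $(3,1)$-part. Note that $\eta_0=0$.

Let $\mathcal B$ be the Fr\'echet space of smooth $\db$-closed $(1,3)$-forms on
$\cX$ which vanish on $\{r<2\delta_0\}$. We first extend each $\eta_t$ to an
element of $\mathcal B$. After shrinking $\D$, choose finitely many holomorphic
charts $B_\nu\times\D\subset\{r>2\delta_0\}$ in which $\mu$ is the second
projection, such that smaller sets $B_\nu'\times\D$ with $B_\nu'\Subset B_\nu$
cover $\{r\ge3\delta_0\}$. Let $\theta_\nu$ be a partition of unity subordinate
to this cover. Regard $\theta_\nu\eta_t$ as a compactly supported form on
$B_\nu\subset\C^3$, where it is $\db$-closed for reasons of degree. Pull it back
to $B_\nu\times\D$, extend by zero, and sum over $\nu$. This gives a continuous
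map $t\mapsto\tilde\eta_t\in\mathcal B$ with $\tilde\eta_t|_{X_t}=\eta_t$ and
$\tilde\eta_0=0$.

Let $\mathcal A$ be the Fr\'echet space of smooth $(1,2)$-forms $\beta$ on $\cX$
which vanish on $\{r<\delta_0\}$ and have $\db\beta\in\mathcal B$. Then
$\db\colon\mathcal A\to\mathcal B$ is onto. Indeed, by Lemma \ref{vanish} any
element of $\mathcal B$ is $\db\beta$ for some smooth $\beta$. On the Stein open
set $\{r<2\delta_0\}$ we can write $\beta=\db\beta'$, and subtracting $\db$ of a
cutoff of $\beta'$ puts $\beta$ in $\mathcal A$.

A continuous linear surjection of Fr\'echet spaces has a continuous, possibly
nonlinear, right inverse $S$ with $S(0)=0$. This is the Bartle--Graves--Michael
theorem; see \cite{Michael} and \cite[Ch.~II, \S7]{BP}. Put
\[
\beta_t=S(\tilde\eta_t)|_{X_t},\qquad
\Theta_t=\Theta'_t-d(\beta_t+\bar\beta_t).
\]
The form $\Theta_t$ is closed and real, and its $(1,3)$-part is
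$\eta_t-\db\beta_t=0$. So it has type $(2,2)$. It vanishes on
$\{r\le\delta_0\}$, is continuous in $t$, and equals $\Theta_0$ at $t=0$. The
form \eqref{ansatz} equals $c^2\omega_{\co,t}^2$ on $\{r\le\delta_0\}$ and
converges uniformly to $\omega_0^2$ on $\{r\ge\delta_0\}$. It is therefore
positive for small $t$, and Proposition \ref{bal} is proved. \qed

\section{Hermitian--Yang--Mills Metrics}\label{sec-hym}

\begin{propn}\label{hym}
Let $g_p$ be given by Proposition \ref{bal} with $\rho$ small enough. For $p$
near $0$ there is a continuous family of Hermitian metrics $H_p$ on
$T^{1,0}X_p^\circ$ with
\[
F_{H_p}\wedge\omega_p^2=0,\qquad C^{-1}g_p\le H_p\le Cg_p,
\]
where $C$ is independent of $p$.
\end{propn}

\subsection{The Main Lemma}

Let $T$ denote either $T^{1,0}$ or its dual. For $p\ne0$, a \emph{test map} on
$X_p$ is a holomorphic bundle map $\sigma\colon W\to T$, not identically zero,
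whose source carries a Hermitian metric $h$ with $i\Lambda F_h\ge0$. Given a
Hermitian metric $K$ on $T$ over an open set, define
\[
s=\frac{\sigma\sigma^*}{|\sigma|_K^2}
\]
off the zero set $Z$ of $\sigma$. This is a nonnegative self-adjoint
endomorphism of $T$ with trace $1$, so $|s|\le1$.

Let $\nabla$ be the Chern connection, and let $\nabla^\perp\sigma$ be the part
of $\nabla^{1,0}\sigma$ orthogonal to $\sigma$. Since $\sigma$ is holomorphic,
differentiation gives
\[
\Delta\log|\sigma|^2_K
=\frac{|\nabla^\perp\sigma|^2-\langle (i\Lambda F_K)\sigma,\sigma\rangle
+\langle\sigma(i\Lambda F_h),\sigma\rangle}{|\sigma|^2},
\qquad
\nabla^{1,0}s=\frac{(\nabla^\perp\sigma)\sigma^*}{|\sigma|^2}.
\]
As $s$ is self-adjoint, $|\nabla s|^2=2|\nabla^{1,0}s|^2$. Therefore
\begin{equation}\label{bochner}
\Delta\log|\sigma|_K^2\ \ge\ \tfrac12|\nabla s|^2-|\Lambda F_K| .
\end{equation}
This holds across $Z$ in the sense of distributions, because $\log|\sigma|^2_K$
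is quasi-plurisubharmonic. In particular $\nabla s\in L^2_{\rm loc}$. Since $Z$
has real codimension at least two, $s\in W^{1,2}_{\rm loc}$.

The metric $g_p$ is K\"ahler Ricci-flat on $\{r\le\delta_0\}$, so
$\Lambda F_{g_p}=0$ there. On $\{r\geq\delta_0\}$ it converges smoothly as
$p\to0$. Taking $K=g_p$, we find for small $p$ that $v=\log|\sigma|^2_{g_p}$
satisfies
\begin{equation}\label{sub}
\Delta v\ge0\ \text{ on }\{r<\delta_0\},\qquad \Delta v\ge-C\ \text{ on }X_p .
\end{equation}

\begin{lem}\label{key}
Let $p_j\to q$ with $p_j\ne0$, and let $\sigma_j$ be test maps on $X_{p_j}$. Let
$K$ be a smooth Hermitian metric on $T$ over $X_q^\circ$ with
$\int|\Lambda F_K|<\infty$. If $q=0$, assume that $r^Ng_0\le K\le r^{-N}g_0$
near the nodes for some $N$. Transfer $K$ to a metric $K_j$ by the complex
linear part of $d\Phi_{p_j}$, and form $s_j$ from $\sigma_j$ and $K_j$. Then a
subsequence of $s_j$ converges almost everywhere on $X_q^\circ$ to a
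self-adjoint $s\in W^{1,2}_{\rm loc}$ with $\tr s=1$ and
\[
\int_{X_q^\circ}|\nabla s|^2\le2\int_{X_q^\circ}|\Lambda F_K| .
\]
\end{lem}

\begin{proof}
Suppose $q=0$. Put $v_j=\log|\sigma_j|^2_{g_{p_j}}$ and
$w_j=\log|\sigma_j|^2_{K_j}$. For small $\delta$, let $\zeta$ be a fixed cutoff
function of $r/\delta$ which is $0$ for $r\le\delta$ and $1$ for $r\ge2\delta$.
The function $1-\zeta\geq0$ is supported where $v_j$ is subharmonic, so
$\int v_j\Delta\zeta\le0$. Thus \eqref{bochner} gives
\[
\frac12\int\zeta|\nabla s_j|^2-\int\zeta|\Lambda F_{K_j}|
\ \le\ \int w_j\Delta\zeta\ \le\ \int|w_j-v_j|\,|\Delta\zeta| .
\]
The last integrand is supported in $\{\delta\le r\le2\delta\}$, where $g_{p_j}$
converges to a cone metric and $K_j\to K$. For large $j$ this annulus has volume
at most $C\delta^6$, and on it $|\Delta\zeta|\le C\delta^{-2}$ and
$|w_j-v_j|\le C|\log\delta|$, with $C$ independent of $\delta$. So the right
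side is at most $C\delta^4|\log\delta|$.

Hence $s_j$ is bounded in $W^{1,2}_{\rm loc}(X_0^\circ)$. By Rellich's theorem a
subsequence converges weakly and almost everywhere. Lower semicontinuity,
followed by $\delta\to0$, gives the inequality. For $q\ne0$ the same argument
applies with $\zeta=1$.
\end{proof}

We now choose $\rho$. As $\delta$ decreases, the finite-dimensional spaces of
$g_\CY$-parallel endomorphisms of $T$ over $\{r\ge\delta\}\subset\hX$ decrease,
so they stabilize. Parallel endomorphisms are holomorphic. By \eqref{simple},
there is thus $\delta_1\in(0,1)$ such that only scalars are parallel on
$M=\{r\ge\delta_1\}$. Rellich's theorem then gives a Poincar\'e inequality for
the metric $g_\CY$:
\begin{equation}\label{poincare}
\int_M|s-\tfrac13I|^2\le C_1\int_M|\nabla s|^2
\qquad(s\in W^{1,2},\ \tr s=1).
\end{equation}
Choose $C_2$ with $\pm\langle iF_{g_\CY}e,e\rangle\le C_2\,\omega_\CY$ on $\hX$
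for all unit vectors $e\in T$. None of $M,C_1,C_2$ depends on $\rho$. Fix
$\rho<\delta_1$ so small that
\begin{equation}\label{rho}
6C_1C_2\Vol_\CY\{r<\rho\}<\tfrac19\Vol_\CY(M).
\end{equation}

\begin{cor}\label{nondeg}
Lemma \ref{key} applies with $q=0$ and $K=g_\CY$, and the limit has $\det s>0$
on a subset of $M$ of positive measure.
\end{cor}

\begin{proof}
The growth condition holds because $g_0=c\,g_{\co,0}$ near the nodes. By
Proposition \ref{bal}(ii), $\Lambda F_K=0$ on $\{r\ge\rho\}$, and
\[
\int_{X_0^\circ}|\Lambda F_K|\le C_2\int_{\{r<\rho\}}\Lambda\omega_\CY
=\frac{C_2}2\int_{\{r<\rho\}}\omega_0^2\wedge\omega_\CY
\le3C_2\Vol_\CY\{r<\rho\}.
\]
Since $g_0=g_\CY$ on $M$, Lemma \ref{key}, \eqref{poincare} and \eqref{rho} give
$\int_M|s-\frac13I|^2<\frac19\Vol_\CY(M)$. So $|s-\frac13I|<\frac13$ on a set of
positive measure.
\end{proof}

\subsection{Applying the Main Lemma}

We prove Proposition \ref{hym} in three steps.

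\emph{Step 1: existence for $p\ne0$.} The degree of a sheaf on $X_p$ is
$\int c_1\wedge\omega_p^2$, and $T^{1,0}X_p$ has degree zero. We claim that for
small $p\ne0$ it is stable, that is, all its coherent subsheaves of rank $1$ or
$2$ have negative degree.

Suppose that this fails along a sequence $p_j\to0$. The determinant of an
offending subsheaf is a line bundle $W_j$ of nonnegative degree, with a nonzero
map $\sigma_j$ to $T^{1,0}$ or to $\bigwedge^2T^{1,0}\cong(T^{1,0})^*$. We may
assume that the same case occurs for all $j$. Solving a Poisson equation gives a
metric on $W_j$ with $i\Lambda F$ constant, and this constant is nonnegative. So
the $\sigma_j$ are test maps of rank one. Then $\det s_j=0$ for all $j$, which
contradicts Corollary \ref{nondeg}.

On a compact balanced manifold, a stable bundle of degree zero has a Hermitian
metric with $\Lambda F=0$, by the theorem of Li--Yau \cite{LY,LT}. Call this
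metric $H_p$. The function $\log|\Omega_p|_{H_p}$ is harmonic, hence constant,
and we scale $H_p$ so that
\begin{equation}\label{norm}
|\Omega_p|_{H_p}=1 .
\end{equation}

\emph{Step 2: the uniform bound.} From now on $\sigma$ is the identity map
$(T^{1,0}X_p,H_p)\to T^{1,0}X_p$, which is a test map. For this map,
\begin{equation}\label{dets}
v=\log\tr(H_p^{-1}g_p),\qquad
s=\frac{H_p^{-1}K}{\tr(H_p^{-1}K)},\qquad
\det s=\frac{|\Omega_p|_K^{-2}}{(\tr H_p^{-1}K)^3}.
\end{equation}
Suppose that $m_j=\max v_j\to\infty$ along a sequence $p_j\to0$. By \eqref{sub}
the maximum is attained in $\{r\ge\delta_0\}$. So the function $m_j-v_j\ge0$
vanishes at some point there, and $\Delta(m_j-v_j)\le C$. The metrics converge
smoothly on the connected region $\{r\ge\delta_0/2\}$. The weak Harnack
inequality \cite[Theorem 8.18]{GT} bounds the integral of such a function over a
small ball by $C(1+\inf)$, the infimum being over the ball of half the radius.
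Applying it along chains of balls gives
\[
\int_M(m_j-v_j)\le C .
\]
On the other hand, Corollary \ref{nondeg} and \eqref{dets} give a subsequence
along which $v_j(x)$ has a finite limit for all $x$ in a subset of $M$ of
positive measure. This contradicts Fatou's lemma. Hence $g_p\le CH_p$ for all
small $p\ne0$.

The function $\log(\det H_p/\det g_p)=\log|\Omega_p|^2_{g_p}$ is uniformly
bounded on $\{r\ge\delta_0\}$. It is harmonic on $\{r\le\delta_0\}$, so it is
uniformly bounded on $X_p$. Thus $H_p\le Cg_p$ as well.

\emph{Step 3: the limit and continuity.} Shrink $P$ so that Steps 1 and 2 hold
for all $p\ne0$. By the standard interior estimate (Lemma \ref{interior}),
whenever $0\neq p_j\to q$, a subsequence of $H_{p_j}$ converges in
$C^\infty_{\rm loc}(X_q^\circ)$. Define $H_0$ to be one such limit for $q=0$. It
inherits the equation, the two-sided bound and \eqref{norm}.

Now let $q$ be arbitrary, and let $H'$ be any such limit at $q$. Apply Lemma
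\ref{key} with $K=H_q$. It shows that $s=H'^{-1}H_q/\tr(H'^{-1}H_q)$ is
parallel, hence holomorphic. So $s$ is scalar: for $q=0$ by \eqref{simple}, and
for $q\ne0$ because a stable bundle has only scalar holomorphic endomorphisms
\cite{LT}. By \eqref{norm}, $H'=H_q$. Thus $H_p\to H_q$ as $p\to q$. \qed

\section{Gromov--Hausdorff Continuity}\label{sec-gh}

We now prove Theorem \ref{main}. Let $G_p$ be either of the families $g_p$ and
$H_p$, viewed as Riemannian metrics. It is continuous, and it is uniformly
equivalent to $g_{\co,p}$ on $\{r\le\delta_0\}$. In particular $G_0$ is
equivalent to a cone metric near each node, so the completion of
$(X_0^\circ,G_0)$ is the compact length space $(X_0,d_{G_0})$.

\subsection{The Regular Case}

If $q\ne0$, the maps $\Phi_p\colon(X_q,G_q)\to(X_p,G_p)$ are diffeomorphisms of
compact manifolds whose bi-Lipschitz constants tend to $1$ as $p\to q$. Hence
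$d_{\rm GH}(X_p,X_q)\to0$.

\subsection{The Singular Case}

Fix $\delta\le\delta_0$ and let $p\neq0$ be small. Let $(Y,d)$ and $(Y',d')$ be
$X_0^\circ$ and $X_p$, in either order. The identification $x\mapsto x'$ of
their regions $\{r\ge\delta\}$ changes the lengths of tangent vectors by a
factor of at most $L_p$, where $L_p\to1$ as $p\to0$. By Lemma \ref{diam}, the
components $D_1,\dots,D_k$ of $\{r\le\delta\}\subset Y$ have diameter at most
$C\delta$. In particular $\{r\ge\delta\}$ is $C\delta$-dense.

Fix $x\in\{r\ge\delta\}\subset Y$ and put $f=d(x,\cdot)$. Each $f(D_i)$ is an
interval of length at most $C\delta$. Define
\[
\tilde f(y)=\text{the Lebesgue measure of }\ [0,f(y)]\setminus\textstyle\bigcup_i f(D_i).
\]
This function is $1$-Lipschitz, vanishes at $x$, is at least $f-kC\delta$, and
is constant on each $D_i$. Transfer it to $\{r\ge\delta\}\subset Y'$, and extend
it over the rest of $Y'$ by the same constants. The result is locally Lipschitz
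with gradient at most $L_p$ almost everywhere, so it is $L_p$-Lipschitz for
$d'$. Evaluating it at $x'$ and $y'$ gives
\[
d(x,y)\le L_p\,d'(x',y')+kC\delta\qquad\text{for all }x,y\in\{r\ge\delta\}.
\]
This holds in both orders, and $X_0$ has finite diameter. So the identification
changes distances by at most $kC\delta+o(1)$ as $p\to0$, and
\[
\limsup_{p\to0}d_{\rm GH}(X_p,X_0)\le3kC\delta .
\]
Letting $\delta\to0$ gives the four convergences. Finally, rescale $a$ so that
its range contains $(0,1)$, and write $(\widehat g_a,\widehat H_a)$ for the pair
at $p=a$. This proves Theorem \ref{main}. \qed

\appendix
\section{The Interior Estimate}

The following fact is well known. We recall a proof by the blow-up method of
Donaldson \cite[Lemma 19]{Don}.

\begin{lem}\label{interior}
Let $g_j$ be Hermitian metrics on a ball in $\C^3$ converging smoothly to a
Hermitian metric. Let $H_j$ be smooth Hermitian matrix functions with
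$C^{-1}I\le H_j\le CI$ and $\Lambda_{g_j}F_{H_j}=0$. Then a subsequence of $H_j$
converges in $C^\infty_{\rm loc}$.
\end{lem}

\begin{proof}
The equation reads
$\Delta H=g^{m\bar n}\,\partial_mH\,H^{-1}\partial_{\bar n}H$. By $W^{2,p}$ and
Schauder estimates, local gradient bounds imply local bounds on all derivatives.
Suppose that the gradients are not locally bounded. For a suitable smaller ball
$B$, rescale at a maximum of $\operatorname{dist}(\cdot,\partial B)|dH_j|$. In
the limit we get a solution $H$ on flat $\C^3$ with $C^{-1}I\le H\le CI$ and
$|dH|(0)=1$.

The equation gives $\Delta H\ge0$ as a Hermitian matrix. So the mean of $H$ over
$B_R(x)$ increases, as $R\to\infty$, to a matrix $H_\infty\ge H(x)$. This limit
is independent of $x$ because $H$ is bounded. The means of
$\tr(H_\infty-H)\ge0$ tend to zero, so $H$ takes values arbitrarily close to
$H_\infty$. But $\log\det H$ is bounded and harmonic, hence constant. Thus
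$\det H=\det H_\infty$ and $H\le H_\infty$, which force $H\equiv H_\infty$. This
contradicts $|dH|(0)=1$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Bea} A. Beauville, \emph{Vari\'et\'es k\"ahleriennes dont la premi\`ere
classe de Chern est nulle}, J. Differential Geom. 18 (1983).
\bibitem{BP} C. Bessaga and A. Pe{\l}czy\'nski, \emph{Selected topics in
infinite-dimensional topology}, PWN, 1975.
\bibitem{BBI} D. Burago, Y. Burago and S. Ivanov, \emph{A course in metric
geometry}, Amer. Math. Soc., 2001.
\bibitem{CO} P. Candelas and X. de la Ossa, \emph{Comments on conifolds},
Nuclear Phys. B 342 (1990).
\bibitem{CPY} T. C. Collins, S. Picard and S.-T. Yau, \emph{Stability of the
tangent bundle through conifold transitions}, Comm. Pure Appl. Math. 77 (2024).
\bibitem{DP} J.-P. Demailly and M. P\u aun, \emph{Numerical characterization of
the K\"ahler cone of a compact K\"ahler manifold}, Ann. of Math. 159 (2004).
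\bibitem{Don} S. K. Donaldson, \emph{Anti self-dual Yang--Mills connections over
complex algebraic surfaces and stable vector bundles}, Proc. London Math. Soc.
50 (1985).
\bibitem{FPS} B. Friedman, S. Picard and C. Suan, \emph{Gromov--Hausdorff
continuity of non-K\"ahler Calabi--Yau conifold transitions}, arXiv:2404.11840.
\bibitem{Fri} R. Friedman, \emph{On threefolds with trivial canonical bundle},
Proc. Sympos. Pure Math. 53 (1991).
\bibitem{FLY} J. Fu, J. Li and S.-T. Yau, \emph{Balanced metrics on non-K\"ahler
Calabi--Yau threefolds}, J. Differential Geom. 90 (2012).
\bibitem{FY} J. Fu and S.-T. Yau, \emph{A note on small deformations of balanced
manifolds}, arXiv:1105.0026.
\bibitem{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic partial differential
equations of second order}, 2nd ed., Springer, 1983.
\bibitem{GR} H. Grauert and R. Remmert, \emph{Coherent analytic sheaves},
Springer, 1984.
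\bibitem{GM} R. Guyett and R. Mc Gowan, \emph{Monge--Amp\`ere degenerations and
conifold contractions in Fujiki class $\mathcal C$}, arXiv:2610.00942.
\bibitem{LY} J. Li and S.-T. Yau, \emph{Hermitian--Yang--Mills connection on
non-K\"ahler manifolds}, in Mathematical aspects of string theory, World
Scientific, 1987.
\bibitem{LT} M. L\"ubke and A. Teleman, \emph{The Kobayashi--Hitchin
correspondence}, World Scientific, 1995.
\bibitem{Michael} E. Michael, \emph{Continuous selections. I}, Ann. of Math. 63
(1956).
\bibitem{Mic} M.-L. Michelsohn, \emph{On the existence of special metrics in
complex geometry}, Acta Math. 149 (1982).
\bibitem{Reid} M. Reid, \emph{The moduli space of $3$-folds with $K=0$ may
nevertheless be irreducible}, Math. Ann. 278 (1987).
\bibitem{RoZ} X. Rong and Y. Zhang, \emph{Continuity of extremal transitions and
flops for Calabi--Yau manifolds}, J. Differential Geom. 89 (2011).
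\bibitem{RuZ} W.-D. Ruan and Y. Zhang, \emph{Convergence of Calabi--Yau
manifolds}, Adv. Math. 228 (2011).
\bibitem{Sim} C. Simpson, \emph{Constructing variations of Hodge structure using
Yang--Mills theory and applications to uniformization}, J. Amer. Math. Soc. 1
(1988).
\bibitem{Song} J. Song, \emph{On a conjecture of Candelas and de la Ossa}, Comm.
Math. Phys. 334 (2015).
\bibitem{SW} J. Song and B. Weinkove, \emph{Contracting exceptional divisors by
the K\"ahler--Ricci flow}, Duke Math. J. 162 (2013).
\bibitem{UY} K. Uhlenbeck and S.-T. Yau, \emph{On the existence of
Hermitian--Yang--Mills connections in stable vector bundles}, Comm. Pure Appl.
Math. 39 (1986).
\bibitem{Yau} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler
manifold and the complex Monge--Amp\`ere equation. I}, Comm. Pure Appl. Math. 31
(1978).
\end{thebibliography}

\end{document}
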